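\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\bm}{\boldsymbol{m}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\ba}{\boldsymbol{a}}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Counting pure-cycle covers in positive characteristic]{On a problem of Bouw and Osserman:\\ counting pure-cycle covers\\ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we count the tame covers $\PP^1\to\PP^1$ with generic branch points in characteristic $p\ge3$ whose ramification is arbitrary over two points and is a single cycle of length less than $p$ over each of the others. There is no restriction on the degree or on the number of branch points. Bouw and Osserman raised the counting problem and solved it for pure-cycle covers of degree $p$ with four branch points. Our answer is
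\[
H_p(\bm;\be)=\sum_T\prod_E m_E\prod_i N_p(\bm(i)),
\]
a sum over trees whose edge weights $m_E$ are prime to $p$, with explicit vertex weights $N_p$. The key is a maximum principle for the differential $df/f$. It shows that all these covers have good degeneration when the branch points have distinct valuations. As applications, we obtain closed formulas for four branch points, and we show that the generating function of these numbers is governed by the Hamiltonians of the dispersionless $p$-th Gelfand--Dickey hierarchy.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is devoted to the problem, raised by Bouw and Osserman \cite{BO}, of counting tame covers $\PP^1\to\PP^1$ with prescribed ramification and generic branch points in characteristic $p$. Over $\mathbb C$, the Riemann existence theorem turns this into a question about permutations. The same answer holds in characteristic $p$ when the degree is less than $p$ \cite{SGA}, but in higher degree some covers are lost. The basic case is that of \emph{pure-cycle} covers, which have one ramification point over each branch point. Their number has been computed for three branch points \cite{Os1,Os2} and for some families with four branch points \cite{BO,BZ}. We compute it in every degree and for every number of branch points, provided that the ramification indices are less than $p$. In fact we allow arbitrary tame ramification over two of the branch points, which we place at $0$ and $\infty$.

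Fix an algebraically closed field $k$ of characteristic $p\ge3$. A \emph{type} is a pair of tuples of integers $\bm=(m_1,\dots,m_n)$ and $\be=(e_1,\dots,e_r)$, $r\ge1$, with
\begin{equation}\label{type}
p\nmid m_j,\qquad \sum_j m_j=0,\qquad 2\le e_i<p,\qquad \sum_i(e_i-1)=n-2 .
\end{equation}
Let $K\supset k$ be algebraically closed, and let $y_1,\dots,y_r\in K^\times$ be distinct. A \emph{cover of type $(\bm;\be)$ with branch values $y_i$} is a rational function $f$ on $\PP^1_K$, together with distinct points $q_1,\dots,q_n,x_1,\dots,x_r$, such that
\[
\operatorname{div}f=\sum_j m_jq_j,\qquad \operatorname{ord}_{x_i}(f-y_i)=e_i .
\]
By the Riemann--Hurwitz formula there is no other ramification. We write $H_p(\bm;\be)$ for the number of such covers, up to automorphisms of the source, when the $y_i$ are algebraically independent over $k$. It is symmetric in $\bm$ and in $\be$.

Our formula has two ingredients. For $\ba=(a_0,\dots,a_e)$, set
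\begin{equation}\label{Np}
N_p(\ba):=\sum_{\pi}(-1)^{|\pi|-1}e^{|\pi|-2}\prod_{B\in\pi}(|B|-1)!,
\end{equation}
where $\pi$ runs over the partitions of $\{0,\dots,e\}$ such that $\sum_{j\in B}a_j\equiv0 \pmod p$ for every block $B$.

Next, consider trees $T$ with vertices labelled $1,\dots,r$ and legs labelled $1,\dots,n$, in which the vertex $i$ has valence $e_i+1$, counting both edges and legs. If $F$ is an edge or a leg at $i$, let $m(i,F)$ be the sum of the $m_j$ over all legs $j$ reached from $i$ through $F$. These $e_i+1$ numbers form a tuple $\bm(i)$ with sum zero. If an edge $E$ joins $i$ and $i'$, where $i<i'$, put $m_E:=m(i',E)$. We call $T$ \emph{tame} if every $m_E$ is positive and prime to $p$. The main result is the following.

\begin{theorem}\label{thm-main}
For every type $(\bm;\be)$, we have
\begin{equation}\label{main}
H_p(\bm;\be)=\sum_{T\ \mathrm{tame}}\ \prod_{E}m_E\ \prod_{i=1}^rN_p(\bm(i)).
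\end{equation}
\end{theorem}

Tree sums of this shape are familiar in characteristic zero \cite{CJM,BBM}, where they come from degenerating the target. The obstacle in characteristic $p$ is that a cover may become inseparable in the limit. Our proof has two steps. The first, which is the essential one, shows that this never happens for a suitable degeneration (Theorem \ref{thm-deg}). The second counts the covers that have a given limit.

We use the following notation. Put $x_+:=\max(x,0)$ and $\zeta:=\exp(2\pi\sqrt{-1}/p)$. The coefficient of $z^j$ in $G$ is denoted by $[z^j]G$, and $\CT$ is the constant term in the variable $\xi$. The moduli space of stable $n$-pointed curves of genus zero over $k$ is $\Mbar_{0,n}$; see \cite{Kn} for its basic properties.

\subsection{The Bouw--Osserman problem}

Let $C_1,\dots,C_s$ be partitions of $d$ whose parts are prime to $p$. The \emph{$p$-Hurwitz number} $h_p(d;C_1,\dots,C_s)$ counts the covers of $\PP^1$ in characteristic $p$ with these ramification profiles over generic branch points. We weight each cover by $1/|\Aut|$, and we abbreviate the partition $(e,1^{d-e})$ to $e$. The corresponding number over $\mathbb C$ is denoted by $h$. The question studied in \cite{BO,BZ} is the following.

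\medskip
\noindent\textbf{Problem.} \emph{Determine $h_p(d;C_1,\dots,C_s)$ for covers of genus zero, in particular in the pure-cycle case.}
\medskip

If $\mu,\nu$ are partitions of $d$ and $\bm=(\mu,-\nu)$, then forgetting the labels of the $q_j$ gives
\begin{equation}\label{unlabel}
h_p(d;\mu,e_1,\dots,e_r,\nu)=\frac{H_p(\bm;\be)}{|\Aut\mu|\,|\Aut\nu|}.
\end{equation}
A pure-cycle cover of genus zero with at least three branch points has no automorphisms. Thus Theorem \ref{thm-main} counts all tame pure-cycle covers of genus zero in which at most two indices exceed $p$.

Osserman \cite{Os2} decided when such a cover \emph{exists}, if there are three branch points or if all indices are less than $p$. For the \emph{number} of covers with four branch points, we recall the following.

\medskip
\noindent\textbf{Theorem A.} \emph{Let $2\le e_i\le d$ and $e_1+e_2+e_3+e_4=2d+2$.}
\begin{itemize}
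\item[(1)] \cite[Theorem 4.2]{LO} $h(d;e_1,e_2,e_3,e_4)=\min_i e_i(d+1-e_i)$.
\item[(2)] \cite[Theorem 1.1]{BO} \emph{If $d=p$ and all $e_i<p$, then $h_p=h-p$.}
\end{itemize}
\medskip

Bouw and Zapponi \cite{BZ} treated the case where all $e_i<p$ and one index equals $p-1$. They also considered the case where one index exceeds $p$, and noted that the number was then unknown in general. To our knowledge, no general formula was available for five or more branch points. For four branch points, Theorem \ref{thm-main} can be evaluated as follows.

\begin{theorem}\label{thm-four}
Let $2\le e_1\le e_2\le e_3\le e_4\le d$, with $\sum_ie_i=2d+2$, $e_3<p$ and $p\nmid e_4$. Write $h_p=h_p(d;e_1,e_2,e_3,e_4)$, and similarly $h$.
\begin{itemize}
\item[(1)] If $e_4<p$, then $h_p=\bigl(h-p\,(d+1-p)_+\bigr)_+$.
\item[(2)] If $p<e_4<2p$, then
\begin{align*}
h_p=(d+1-e_4)\Bigl(&e_4-p+(d+1-2p)_++(d+1-e_1-e_4)_+\\
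&-\sum_{i=1}^3(d+1-p-e_i)_+\Bigr).
\end{align*}
\item[(3)] If $e_4>2p$, then $h_p=0$.
\end{itemize}
\end{theorem}

An explicit formula that allows two large indices is given by Lemma \ref{lem-w} and Proposition \ref{prop-four}.

\subsection{Good degeneration}

A cover over a valued field has \emph{good degeneration} if it specializes to an admissible cover in the sense of \cite{HM} that is separable on every component and tame over the nodes. This can fail even when the branch points are generic \cite{Bo}. Bouw and Osserman \cite[Theorem 1.3]{BO} proved it for pure-cycle covers of degree $p$ with four odd indices less than $p$, under one particular degeneration, and they obtained partial results for even indices. The next theorem removes the restrictions on the degree, the parity and the number of branch points.

\begin{theorem}\label{thm-deg}
Let $K\supset k$ be a complete, algebraically closed, non-archimedean field with residue field $k$. Let $f$ be a cover of type $(\bm;\be)$ over $K$ whose branch values satisfy
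\begin{equation}\label{order}
0<|y_1|<|y_2|<\dots<|y_r| .
\end{equation}
Let $C_0$ be the stable reduction of $(\PP^1_K;q_1,\dots,q_n,x_1,\dots,x_r)$. Then the following hold.
\begin{itemize}
\item[(1)] Every component of $C_0$ carries exactly one of the points $x_i$. Call this component $v_i$. The dual graph of $C_0$, with legs $q_1,\dots,q_n$, is a tame tree, and $f/y_i$ reduces on $v_i$ to a cover of type $(\bm(i);e_i)$.
\item[(2)] The cover $f$ has good degeneration.
\end{itemize}
\end{theorem}

\begin{remark}
Bouw and Osserman compare with characteristic zero through the stable reduction of Galois covers. We stay in characteristic $p$ and study the norm of $\omega=df/f$ on the components of $C_0$. This norm measures inseparability, as does the different function of \cite{CTT}, and we order the components by it as in the level graphs of \cite{BCGGM}. Two facts then combine. The periods of $\omega$ lie in $\FF_p$, so they vanish as soon as they are small. By \eqref{order}, no component contains two zeros of $\omega$. Together they prevent the norm from having a minimum smaller than $1$.
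\end{remark}

\subsection{Gelfand--Dickey Hamiltonians}

Over $\mathbb C$, Hurwitz numbers satisfy the cut-and-join equation \cite{GJ} and are related to the Toda hierarchy \cite{Ok}. In characteristic $p$ another hierarchy appears. For a series $u(\xi)=\sum_{p\nmid m}u_m\xi^m$, define
\begin{equation}\label{Ham}
L(\lambda):=\prod_{j=0}^{p-1}\bigl(\lambda-u(\zeta^j\xi)\bigr),\qquad
\mathcal H_e(u):=-\frac1{e^2}\CT\,[\lambda^{-1}]\,L(\lambda)^{e/p},
\end{equation}
where $L^{e/p}=\lambda^e+\cdots$ is expanded at $\lambda=\infty$. Up to normalization, these are the Hamiltonians of the dispersionless $p$-th Gelfand--Dickey hierarchy, written in terms of the roots of $L$; see \cite{Di}. Introduce variables $s_m$ ($p\nmid m$) and $t_e$ ($2\le e<p$), and set
\[
\mathcal F:=\sum_{m>0,\ p\nmid m}\frac{s_ms_{-m}}m+\sum_{(\bm;\be)}\frac{H_p(\bm;\be)}{n!\,r!}\,s_{m_1}\cdots s_{m_n}t_{e_1}\cdots t_{e_r}.
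\]

\begin{theorem}\label{thm-GD}
For $2\le e<p$, we have
\[
\frac{\partial\mathcal F}{\partial t_e}=\mathcal H_e(u),\qquad\text{where}\quad
u=\sum_{m>0,\ p\nmid m}\Bigl(s_{-m}\xi^{-m}+m\frac{\partial\mathcal F}{\partial s_{-m}}\xi^m\Bigr).
\]
\end{theorem}

This is a recursion in $r$ that determines all the numbers $H_p(\bm;\be)$. For example, consider polynomials of degree $2r+1$ with $r$ critical points of ramification index $3$ and generic critical values. For $r=3,4,5$ there are $7$, $81$, $1331$ of them over $\mathbb C$, while the recursion gives $2$, $16$, $56$ in characteristic $5$.

\begin{remark}
The case $r=1$ of Theorem \ref{thm-main} is not new. It counts differentials with one zero and prescribed residues. Over $\mathbb C$, the analogue of \eqref{Np} is due to Sugiyama \cite{Su} and Chen--Prado \cite{CP}, and Das \cite[Corollary 1.1]{Das} recently proved it in characteristic $p$. We give a different proof for residues in $\FF_p$, which also explains the appearance of \eqref{Ham}. A related link between counts of differentials and the dispersionless KP hierarchy was found in \cite{BR}.
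\end{remark}

\begin{remark}
We do not solve the Problem for all types. Covers with three or more indices greater than $p$, or with three or more fibres that contain several ramification points, are outside our results. The same is true of covers of positive genus.
\end{remark}

The remaining sections are arranged as follows. In \S\ref{sec-log} we describe covers by equations on $\Mbar_{0,n+r}$. In \S\ref{sec-proof} we derive Theorems \ref{thm-main} and \ref{thm-GD} from Theorem \ref{thm-deg} and from the case $r=1$. That case is treated in \S\ref{sec-three}, and Theorem \ref{thm-deg} is proved in \S\ref{sec-deg}. In \S\ref{sec-four} we prove Theorem \ref{thm-four}, using a computation that is postponed to Appendix \ref{app}.

\section{Logarithmic differentials and covers}\label{sec-log}

\subsection{Connection between $df/f$ and the counting problem}

Fix a type $(\bm;\be)$, and denote the marked points of the universal curve over $\Mbar_{0,n+r}$ by $q_1,\dots,q_n,x_1,\dots,x_r$. Since the genus is zero, the relative dualizing sheaf twisted by $\sum q_j$ has a unique section $\omega$ with residue $m_j$ along $q_j$ for all $j$. On a smooth fibre,
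\begin{equation}\label{omega}
\omega=\sum_j\frac{m_j\,dz}{z-q_j}=\frac{df}f,\qquad f=c\prod_j(z-q_j)^{m_j}.
\end{equation}
On a component of a singular fibre, $\omega$ has at most simple poles. Its residue at a node is the sum of the $m_j$ over the points $q_j$ beyond that node.

Let $X\subset\Mbar_{0,n+r}$ be the closed subscheme over which $\omega$ vanishes on the divisor $\sum(e_i-1)x_i$. It is locally defined by $n-2$ equations. Put $X^\circ:=X\cap M_{0,n+r}$. The ratios
\begin{equation}\label{rho}
\rho_{ii'}:=\frac{f(x_i)}{f(x_{i'})}=\prod_j\Bigl(\frac{x_i-q_j}{x_{i'}-q_j}\Bigr)^{m_j}
\end{equation}
are invertible regular functions on $M_{0,n+r}$.

\begin{lemma}\label{lem-dict}
The covers of type $(\bm;\be)$ with branch values $y_i$ correspond bijectively to the points of $X^\circ(K)$ at which $\rho_{ii'}=y_i/y_{i'}$ for all $i,i'$.
\end{lemma}

\begin{proof}
A cover clearly gives such a point. Conversely, at such a point $\omega$ has $n$ simple poles, hence exactly $n-2$ zeros. So its order at $x_i$ is exactly $e_i-1$. Choose $c$ in \eqref{omega} so that $f(x_1)=y_1$. Then $f(x_i)=y_i$ for all $i$. Since $e_i<p$, the equality $\operatorname{ord}_{x_i}df=e_i-1$ forces $\operatorname{ord}_{x_i}(f-y_i)=e_i$.
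\end{proof}

\subsection{The case of three branch points}

Let $r=1$, and write the type as $(\ba;e)$ with $\ba=(a_0,\dots,a_e)$. The following fact goes back to Green--Matignon and Henrio; see \cite{He} and \cite[\S1]{Das}.

\begin{lemma}\label{lem-red}
For the type $(\ba;e)$, the scheme $X^\circ$ is finite and reduced.
\end{lemma}

\begin{proof}
Normalize $x_1=\infty$, $q_0=0$ and $q_1=1$. Then $\omega=\sum_{l\ge1}P_lz^{-l-1}dz$ with $P_l=\sum_ja_jq_j^l$, and $X^\circ$ is defined by $P_1=\dots=P_{e-1}=0$. The Jacobian determinant of these equations with respect to $q_2,\dots,q_e$ is
\[
(e-1)!\ a_2\cdots a_e\prod_{2\le i<j\le e}(q_j-q_i),
\]
which is nonzero because $e<p$.
\end{proof}

We put $n_p(\ba):=\#X^\circ(k)=H_p(\ba;e)$. This number is symmetric in $\ba$ and depends only on $\ba$ modulo $p$. Every tuple in $\FF_p^\times$ with sum zero lifts to a tuple of integers with sum zero, so $n_p$ is defined on all such tuples of length $e+1$. Note that $n_p(\ba)=1$ when $e=2$, since a differential with three simple poles has exactly one zero.

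\section{Proof of the counting formula}\label{sec-proof}

In this section we take Theorem \ref{thm-deg} (1) for granted. Its proof in \S\ref{sec-deg} uses nothing from \S\ref{sec-proof} or \S\ref{sec-three}. For a tame tree $T$, let $X_T$ be the set of points of $X(k)$ whose curve has dual graph $T$, with $x_i$ on the component $i$.

\begin{lemma}\label{lem-local}
We have $\#X_T=\prod_in_p(\bm(i))$. At each point of $X_T$, the completed local ring of $X$ is a power series ring $k[[\tau_E]]$ in variables indexed by the edges of $T$. The variables can be chosen so that the boundary is given by $\prod_E\tau_E=0$, and so that
\[
\rho_{ii'}=\tau_E^{m_E}\quad\text{whenever $E$ joins $i$ and $i'$, $i<i'$.}
\]
\end{lemma}

\begin{proof}
\textbf{Step 1.} We find local coordinates on $X$.

Near a point of $X_T$, the boundary of $\Mbar_{0,n+r}$ consists of smooth transversal divisors $D_E=\{\tau_E=0\}$, one for each edge. Their intersection is the stratum $\prod_iM_{0,e_i+2}$, which has dimension $n-2$. On this stratum, the equations of $X$ split into the equations for the types $(\bm(i);e_i)$. These are indeed types, because $T$ is tame. This gives the value of $\#X_T$.

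By Lemma \ref{lem-red}, the $n-2$ equations of $X$ restrict to a system of local coordinates on the stratum. Together with the $\tau_E$, they therefore form a system of local coordinates on $\Mbar_{0,n+r}$. Hence the completed local ring of $X$ is $k[[\tau_E]]$.

\textbf{Step 2.} We normalize the coordinates.

Let $E$ join $i$ and $i'$, with $i<i'$, and let $E'$ be any edge. To approach a general point of $D_{E'}$, let the marked points on the same side of $E'$ as $i$ collide at the rate $\tau_{E'}$.

If $E'\ne E$, then $x_i$ and $x_{i'}$ both take part in the collision. Every factor in \eqref{rho} then has a finite nonzero limit. If $E'=E$, then only $x_i$ takes part, and the factor with index $j$ has order $m_j$ exactly when $q_j$ also takes part. So $\rho_{ii'}$ has order $m_E$ along $D_E$ and order $0$ along the other $D_{E'}$.

Thus $\rho_{ii'}=\epsilon_E\tau_E^{m_E}$ with a unit $\epsilon_E$. Since $p\nmid m_E$, this unit has an $m_E$-th root in the completed local ring. We absorb the root into $\tau_E$.
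\end{proof}

\begin{proposition}\label{prop-tree}
Formula \eqref{main} holds with $n_p$ in place of $N_p$.
\end{proposition}

\begin{proof}
Let $K$ be the completion of an algebraic closure of the field of Laurent series over $k$. Let $R$ be its valuation ring and $\mathfrak m$ the maximal ideal. Since $K$ has infinite transcendence degree over $k$, we can choose algebraically independent $y_i\in K$ that satisfy \eqref{order}.

By Lemma \ref{lem-dict} and the properness of $X$, each cover gives a point of $X(R)$. By Theorem \ref{thm-deg} (1), it specializes to a point of $X_T$ for some tame tree $T$.

Fix a point of $X_T$. By Lemma \ref{lem-local}, the points of $X^\circ(K)$ that specialize to it correspond to the tuples $(\tau_E)$ of nonzero elements of $\mathfrak m$. As $T$ is connected, the conditions $\rho_{ii'}=y_i/y_{i'}$ need only be imposed along the edges, where they read
\[
\tau_E^{m_E}=y_i/y_{i'} .
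\]
Here $0<|y_i/y_{i'}|<1$, and $m_E$ is positive and prime to $p$. So each equation has exactly $m_E$ solutions in $\mathfrak m$. Summing over the points of all the $X_T$ gives the result.
\end{proof}

In \S\ref{sec-three} we deduce from Proposition \ref{prop-tree} that $n_p=N_p$. We also show there that
\begin{equation}\label{HN}
\mathcal H_e(u)=\frac1{(e+1)!}\sum_{m_0+\dots+m_e=0}N_p(m_0,\dots,m_e)\,u_{m_0}\cdots u_{m_e}.
\end{equation}

\begin{proof}[Proof of Theorems \ref{thm-main} and \ref{thm-GD}]
Theorem \ref{thm-main} follows from Proposition \ref{prop-tree} and the equality $n_p=N_p$.

Since $H_p$ is symmetric in $\be$, the derivative $\partial\mathcal F/\partial t_e$ is the exponential generating function of the weighted tame trees whose last vertex has valence $e+1$. All edges at the last vertex have positive weight as seen from it. Deleting this vertex leaves an unordered collection of $e+1$ pieces whose weights add up to zero. A piece of weight $m$ is of one of two kinds. It is either a leg, or, if $m>0$, a smaller tame tree with a distinguished leg of weight $-m$. In the second case the deleted edge contributes a factor $m$. Every such collection arises from exactly one tame tree.

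The generating function of the pieces of weight $m$ is $s_m$ for $m<0$. For $m>0$ it is $m\,\partial\mathcal F/\partial s_{-m}$, where the quadratic part of $\mathcal F$ accounts for the legs. The product rule for labelled structures and \eqref{HN} now give Theorem \ref{thm-GD}.
\end{proof}

\section{Three-point numbers and Gelfand--Dickey Hamiltonians}\label{sec-three}

Fix $e$ with $2\le e<p$. On $\mathbb C^p$ we use two systems of coordinates, $(w_j)_{j\in\FF_p}$ and $(\hat w_a)_{a\in\FF_p}$, related by $w_j=\sum_a\zeta^{aj}\hat w_a$. Put
\[
\Phi(w):=-e^{-2}\,[z^{e+1}]\prod_j(1-w_jz)^{e/p}.
\]

\begin{lemma}\label{lem-Phi}
We have
\[
\Phi=\frac1{(e+1)!}\sum_{\ba\in\FF_p^{e+1}}N_p(\ba)\,\hat w_{a_0}\cdots\hat w_{a_e}.
\]
In particular, \eqref{HN} holds.
\end{lemma}

\begin{proof}
The product equals $\exp\bigl(-e\sum_{l\ge1}\Pi_lz^l/l\bigr)$, where
\[
\Pi_l=\frac1p\sum_jw_j^l=\sum_{a_1+\dots+a_l=0}\hat w_{a_1}\cdots\hat w_{a_l}.
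\]
By the exponential formula, its coefficient of $z^{e+1}$ is
\[
\frac1{(e+1)!}\sum_\pi\prod_{B\in\pi}\bigl(-e\,(|B|-1)!\,\Pi_{|B|}\bigr),
\]
where $\pi$ runs over all partitions of $\{0,\dots,e\}$. Comparison with \eqref{Np} gives the first claim. For \eqref{HN}, substitute $w_j=u(\zeta^j\xi)$, that is, $\hat w_a=\sum_{m\equiv a}u_m\xi^m$, and take the constant term.
\end{proof}

\begin{theorem}\label{thm-three}
We have $n_p(\ba)=N_p(\ba)$ for all $\ba\in(\FF_p^\times)^{e+1}$ with sum zero.
\end{theorem}

\begin{proof}
Define
\[
P:=\frac1{(e+1)!}\sum_{\ba}n_p(\ba)\,\hat w_{a_0}\cdots\hat w_{a_e},
\]
where the sum is over the tuples in the statement. We will show that $P$ satisfies a system of differential equations whose homogeneous polynomial solutions of degree $e+1$ are the multiples of $\Phi$.

\textbf{Step 1.} We derive a linear relation from the symmetry of $H_p$.

Let $\bm=(m_1,\dots,m_{e+2})$ consist of integers prime to $p$ with sum zero. If $p\nmid m_i+m_j$, let $n_{ij}$ be the value of $n_p$ on the tuple obtained by replacing $m_i,m_j$ with their sum. Otherwise put $n_{ij}=0$. A tree for $\be=(2,e)$ or $\be=(e,2)$ is determined by the pair of legs $\{i,j\}$ at the vertex with index $2$. Hence Proposition \ref{prop-tree} gives
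\[
H_p(\bm;2,e)=\sum_{i<j}(m_i+m_j)_+\,n_{ij},\qquad
H_p(\bm;e,2)=\sum_{i<j}(-m_i-m_j)_+\,n_{ij}.
\]
These two numbers are equal. Therefore
\[
\sum_im_iS_i(\bm)=0,\qquad\text{where}\quad S_i(\bm):=\sum_{j\ne i}n_{ij}.
\]
The $S_i$ depend only on $\bm$ modulo $p$. Replacing $(m_i,m_j)$ with $(m_i+p,m_j-p)$ shows that $S_i=S_j$. Thus $S_1$ is a symmetric function of $\bm$ modulo $p$.

\textbf{Step 2.} We show that the form $\alpha:=\sum_j\frac{\partial P}{\partial w_j}\,d(w_j^2)$ is closed on the hyperplane $V:=\{\sum_jw_j=0\}=\{\hat w_0=0\}$.

Since $P$ does not depend on $\hat w_0$, on $V$ we have
\[
\alpha=\sum_{a\ne0}\frac{\partial P}{\partial\hat w_a}\,d\Bigl(\sum_{b+c=a}\hat w_b\hat w_c\Bigr)
=\frac2{(e+1)!}\sum_{\bm}S_1(\bm)\,\hat w_{m_2}\cdots\hat w_{m_{e+2}}\,d\hat w_{m_1}.
\]
The last sum is over the tuples in $(\FF_p^\times)^{e+2}$ with sum zero, and it is obtained by averaging over the position of the index $c$. As $S_1$ is symmetric, $\alpha$ is the differential of $\frac2{(e+2)!}\sum_{\bm}S_1(\bm)\hat w_{m_1}\cdots\hat w_{m_{e+2}}$.

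\textbf{Step 3.} We show that $P$ is a multiple of $\Phi$.

Write $P_i$ and $P_{ij}$ for the derivatives with respect to the $w$'s, and put $A_{ij}:=(w_i-w_j)P_{ij}$. Then $d\alpha=-\sum_{i,j}A_{ij}\,dw_i\wedge dw_j$. By Step 2, at each point of $V$ this alternating form vanishes on $V$. This means that $A_{ij}=b_i-b_j$, where $b_i=\frac1p\sum_jA_{ij}$. Now $\sum_jP_j=0$, and $P_i$ is homogeneous of degree $e$. So $\sum_jA_{ij}=-eP_i$. Setting $\varepsilon:=e/p$, we obtain the Euler--Poisson--Darboux equations
\begin{equation}\label{EPD}
(w_i-w_j)P_{ij}=-\varepsilon\,(P_i-P_j).
\end{equation}
Both sides are invariant under a common translation of all the $w_j$. Hence \eqref{EPD} holds on the whole of $\mathbb C^p$.

Let $(x)_l=x(x+1)\cdots(x+l-1)$. Since $\varepsilon\notin\mathbb Z$, we may write
\[
P=\sum_{|\beta|=e+1}c_\beta\prod_j\frac{(-\varepsilon)_{\beta_j}}{\beta_j!}\,w_j^{\beta_j}.
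\]
For $i\ne j$, equation \eqref{EPD} reads $(w_i\partial_i-\varepsilon)P_j=(w_j\partial_j-\varepsilon)P_i$. Comparing the coefficients of $w^\gamma$ gives $c_{\gamma+1_j}=c_{\gamma+1_i}$, where $1_i$ is the $i$-th unit vector. So all the $c_\beta$ are equal. By the binomial theorem, $P=C\Phi$ for a constant $C$. Lemma \ref{lem-Phi} then gives $n_p=CN_p$.

\textbf{Step 4.} We show that $C=1$.

Take $\ba=(1,\dots,1,-e)$. No proper nonempty subset of its entries has sum divisible by $p$, so $N_p(\ba)=(e-1)!$. The only cover of this type is $f=y_1-z^e$. It has $e$ automorphisms, and its zeros can be labelled in $e!$ ways. Hence $n_p(\ba)=(e-1)!$.
\end{proof}

\section{Degeneration of covers}\label{sec-deg}

We now prove Theorem \ref{thm-deg}. We need one elementary fact about residues. It appears in \cite[Lemma 3.6]{BCGGM} over $\mathbb C$ and in \cite[Lemma 4.2]{Das} in characteristic $p$.

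\begin{lemma}\label{lem-res}
Let $\eta$ be a differential on $\PP^1_k$ with at least two poles and at most one zero. If there is a zero, assume that its order is $e-1$ with $e<p$. Then some residue of $\eta$ is nonzero.
\end{lemma}

\begin{proof}
Suppose that all residues vanish. Then the $s\ge2$ poles have orders $b_1,\dots,b_s\ge2$. Hence $\eta$ has a zero $x$, and $\sum b_l=e+1$. In particular all $b_l<p$. Integrating the partial fraction expansion gives $\eta=d\varphi$, where $\varphi$ has degree $\sum(b_l-1)=e+1-s<e$. But $\varphi-\varphi(x)$ vanishes to order $e$ at $x$, because $e<p$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-deg}]
Let $R$ be the valuation ring of $K$, and let $\omega=df/f$. A bar denotes reduction to $k$.

\textbf{Step 1.} We attach a norm and a differential to each component $v$ of $C_0$.

Choose a coordinate $z$ such that $v$ is the reduction of the $z$-line and $\infty$ does not reduce to a special point of $v$. All the $q_j$ and $x_i$ then lie in $R$, and the special points of $v$ are their reductions. We have
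\begin{equation}\label{cv}
\omega=\sum_j\frac{m_j\,dz}{z-q_j}=c_v\,\frac{\prod_i(z-x_i)^{e_i-1}}{\prod_j(z-q_j)}\,dz
\end{equation}
for some $c_v\in K^\times$. The number $\|\omega\|_v:=|c_v|$ is the Gauss norm of $\omega$ at $v$, and it does not depend on the choice of $z$. The first expression in \eqref{cv} shows that $\|\omega\|_v\le1$.

Let $\eta_v$ be the reduction of $\omega/c_v$. It has no zeros or poles away from the special points. Its order at a special point $Q$ is
\[
a_Q=\sum_{\bar x_i=Q}(e_i-1)-\#\{j:\bar q_j=Q\}.
\]
Put $m_Q:=\sum_{\bar q_j=Q}m_j$. We claim that
\begin{equation}\label{resQ}
m_Q/c_v\in R,\qquad \Res_Q\eta_v=\overline{m_Q/c_v}.
\end{equation}
Indeed, the monic polynomials $B_Q=\prod_{\bar q_j=Q}(z-q_j)$ have pairwise coprime reductions. So $\omega/c_v=\sum_QA_Q\,dz/B_Q$, with $A_Q\in R[z]$ and $\deg A_Q<\deg B_Q$. The coefficient of $z^{\deg B_Q-1}$ in $A_Q$ is the sum of the residues of $\omega/c_v$ at the roots of $B_Q$, which is $m_Q/c_v$. Its reduction is $\Res_Q\eta_v$.

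Next let $Q$ be a node, joining $v$ to a component $v'$. Translate $z$ so that one of the marked points that reduce to $Q$ is $0$. Then $v'$ is the reduction of the $z/\tau$-line, where $0<|\tau|<1$ and $|\tau|$ is the largest absolute value of these marked points. At $v'$, the Gauss norm of $z-b$ for a marked point $b$ is $|\tau|$ if $\bar b=Q$, and it is $1$ otherwise. Also $dz=\tau\,d(z/\tau)$. Hence
\begin{equation}\label{slope}
\|\omega\|_{v'}=\|\omega\|_v\,|\tau|^{a_Q+1}.
\end{equation}

\textbf{Step 2.} We show that each component carries at most one of the $x_i$.

If $x_i$ and $x_{i'}$ both lie on $v$, then their reductions differ from all the $\bar q_j$. By \eqref{rho}, we get $|y_i/y_{i'}|=1$. Now \eqref{order} forces $i=i'$.

\textbf{Step 3.} We show that $\|\omega\|_v=1$ for all $v$.

Choose $v$ with $\|\omega\|_v$ minimal, and suppose that $|c_v|<1$. For each special point $Q$, the image of $m_Q$ in $K$ lies in $\FF_p$, so its absolute value is $0$ or $1$. By \eqref{resQ} its absolute value is at most $|c_v|$. Hence the image is $0$, and all residues of $\eta_v$ vanish.

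By minimality and \eqref{slope}, we have $a_Q\le-1$ at every node of $v$. We also have $a_Q=-1$ at every $q_j$ that lies on $v$. The component $v$ has at least three special points, and by Step 2 at most one of them is an $x_i$. So $\eta_v$ has at least two poles and at most one zero, whose order is $e_i-1$. This contradicts Lemma \ref{lem-res}.

\textbf{Step 4.} We prove (1).

By Step 3 and \eqref{slope}, each $\eta_v$ has a simple pole at every node of $v$. Its residue there is nonzero, so \eqref{resQ} gives $p\nmid m_Q$.

Thus $\eta_v$ has simple poles at the nodes and at the $q_j$ on $v$. Its only possible zero is at an $x_i$ on $v$. If $v$ carried no $x_i$, then $\eta_v$ would have exactly two poles, and $v$ would be unstable. So $v$ carries exactly one $x_i$, and $\eta_v$ has $e_i+1$ poles. This is the required valence.

Let an edge $E$ join $i$ and $i'$, with $i<i'$. Use the coordinate of Step 1 with $v=v_{i'}$ and $v'=v_i$. Then $|x_{i'}-q_j|=1$ for all $j$. Moreover $|x_i-q_j|$ equals $|\tau|$ if $\bar q_j=Q$, and equals $1$ otherwise. By \eqref{rho}, we get $|y_i/y_{i'}|=|\tau|^{m_E}$. Hence $m_E>0$, and the tree is tame.

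Finally, on $v_i$ the function $f/y_i$ reduces to
\[
f_i=\prod_j\Bigl(\frac{z-\bar q_j}{\bar x_i-\bar q_j}\Bigr)^{m_j}.
\]
The multiplicities in its divisor are the entries of $\bm(i)$, and $df_i/f_i=\bar c_{v_i}\eta_{v_i}$. By Lemma \ref{lem-dict}, $f_i$ is a cover of type $(\bm(i);e_i)$.

\textbf{Step 5.} We prove (2).

The stable model of the target, marked by $0,\infty,y_1,\dots,y_r$, has a chain of $r$ lines as its special fibre. The $i$-th line corresponds to the Gauss norm of radius $|y_i|$. By Step 4, $v_i$ lies over this line and maps to it by $f_i$.

Consider the open annulus of points that reduce to a node of $C_0$, or the punctured open disc of points that reduce to some $q_j$. There $f$ has no zeros or poles, so $f=cz^m(1+g)$ with $|g|<1$. Up to sign, $m$ is the weight of the corresponding edge or leg. Since $p\nmid m$, we can change the coordinate so that $f=cz^m$. Each of the remaining residue discs of $C_0$ is mapped into a residue disc of the target.

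For each such annulus or punctured disc, add a component at every radius where $|cz^m|$ equals some $|y_i|$. The components of the resulting semistable model are exactly the valuations that lie over the components of the target. So this model is the normalization of the target model in the function field of the source. On its special fibre, the map is $f_i$ on $v_i$ and $z\mapsto z^m$ on each added component. At every node, both branches have the same ramification index, and it is prime to $p$. This is a separable admissible cover that is tame over the nodes.
\end{proof}

\section{Covers with four branch points}\label{sec-four}

For pure-cycle covers, most entries of $\bm$ are $\pm1$. Given integers $a_1,\dots,a_s$ prime to $p$, define
\[
W_e(a_1,\dots,a_s):=\frac{N_p\bigl(a_1,\dots,a_s,1^i,(-1)^j\bigr)}{i!\,j!}.
\]
Here exponents denote repetition, and $i,j\ge0$ are determined by $i+j=e+1-s$ and $j-i=\sum a_l$. If there are no such integers, put $W_e=0$.

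\begin{lemma}\label{lem-w}
Let $2\le e<p$.
\begin{itemize}
\item[(1)] If $a_1+a_2+e$ is odd, then $W_e(a_1,a_2)$ equals
\[
\mathbf 1_{|a_1+a_2|<e}-\#\{\kappa\in\mathbb Z:\ |a_1-\kappa p|+|a_2+\kappa p|<e\}.
\]
\item[(2)] Let $a_1+a_2+a_3+e$ be even. For a partition $\pi$ of $\{1,2,3\}$ and integers $(\kappa_B)_{B\in\pi}$ with sum zero, put
\[
n_B:=\Bigl|\sum_{i\in B}a_i-\kappa_Bp\Bigr|,\qquad l:=\frac12\Bigl(e-\sum_{B\in\pi}n_B\Bigr).
\]
Then $W_e(a_1,a_2,a_3)$ is the sum, over all such data with $l>0$, of
\[
\begin{cases}
l(e-l)&\text{if }|\pi|=1,\\
-l(l+n_B)&\text{if $|\pi|=2$, where $B$ is the block of size two},\\
el&\text{if }|\pi|=3.
\end{cases}
\]
\end{itemize}
\end{lemma}

The proof is a coefficient extraction, which we give in Appendix \ref{app}.

\begin{proposition}\label{prop-four}
Let $2\le a,b\le d$ be prime to $p$, let $2\le e,e'<p$, and assume that $a+e+e'+b=2d+2$. Then
\[
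h_p(d;a,e,e',b)=\sum_{m>0,\ p\nmid m}m\,W_e(a,-m)\,W_{e'}(m,-b)+W_{e'}(a,e,-b)+W_e(a,-e',-b).
\]
\end{proposition}

\begin{proof}
Apply Theorem \ref{thm-main} to $\bm=(a,1^{d-a},-b,(-1)^{d-b})$ and $\be=(e,e')$, and divide by $(d-a)!\,(d-b)!$ as in \eqref{unlabel}. Each tree has one edge, of some weight $m$. Summing over the ways of distributing the legs of weight $\pm1$ produces a factor $W$ at each vertex. It remains to place the legs $a$ and $-b$. Placing $a$ at the vertex $1$ and $-b$ at the vertex $2$ gives the sum over $m$.

If $a$ is at the vertex $2$, then the vertex $1$ counts covers that are unramified over $0$. By the Riemann--Hurwitz formula, such a cover has degree $e$ and a single pole. So $-b$ is also at the vertex $2$, and $m=e$. Since $e\,W_e(-e)=1$, the contribution is $W_{e'}(a,e,-b)$. In the same way, placing both legs at the vertex $1$ contributes $W_e(a,-e',-b)$.
\end{proof}

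\begin{proof}[Proof of Theorem \ref{thm-four}]
We first prove (3). Suppose that a cover $f$ exists. Place the point of index $e_4$ and its image at $\infty$, and let $x_1,x_2,x_3$ be the other ramification points. Choose a polynomial $g$ of degree at most $2$ with $g(x_i^p)=f(x_i)$ for $i=1,2,3$. Since $e_4>2p$, the function $f-g(z^p)$ still has degree $d$. It vanishes to order $e_i$ at $x_i$. Hence $e_1+e_2+e_3\le d$, which means $e_4\ge d+2$. This is a contradiction.

From now on, $e_4<2p$. Put
\[
D:=d+1,\qquad \sigma:=e_1+e_2,\qquad c:=D-e_4>0,\qquad \delta:=D-p .
\]
Note that $D-\sigma=e_3-c\ge0$. We use Proposition \ref{prop-four} with $(a,e,e',b)=(e_1,e_2,e_3,e_4)$. Its last term vanishes, because $|e_1-e_3-e_4|\ge e_2$ forces $l\le0$ in Lemma \ref{lem-w} (2).

\textbf{Step 1.} We compute the sum over $m$.

Let $0<a<p$, and let $m>0$ be prime to $p$ with $a+m+e$ odd. Only $\kappa=0,1$ can contribute to $W_e(a,-m)$ in Lemma \ref{lem-w} (1). We find that $W_e(a,-m)=1$ if $m<p$ and
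\[
|a-m|<e<\min(a+m,\,2p-a-m),
\]
and that $W_e(a,-m)=0$ otherwise.

Hence the sum over $m$ vanishes if $e_4>p$. If $e_4<p$, it is the sum of the integers $m\not\equiv\sigma\pmod 2$ with
\[
\max(e_2-e_1,\,e_4-e_3)<m<\min(\sigma,\,2p-e_3-e_4).
\]
With $\nu:=\min(e_1,c)$, this range is $\sigma-2\nu<m<\sigma-2\delta_+$. It contains $M:=(\nu-\delta_+)_+$ such integers, and their sum is $M(\sigma-\nu-\delta_+)$.

\textbf{Step 2.} We compute $W:=W_{e_3}(e_1,e_2,-e_4)$.

Label the three arguments by $1,2,4$. A term in Lemma \ref{lem-w} (2) needs $\sum n_B<e_3\le\min(e_4,p-1)$. This leaves only the rows of the table below, in which $\{i,j\}=\{1,2\}$. For the two-block rows, $l$ and $l+n_B$ are the two displayed factors, in an order that depends on the sign inside $n_B$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c}
\pi&(\kappa_B)&e_4<p&e_4>p\\ \hline
124&(0)&c(D-\sigma)&c(D-\sigma)\\
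12\,|\,4&(1,-1)&-(D-\sigma)\delta_+&-c(e_3-\delta)_+\\
12\,|\,4&(2,-2)&0&-(D-\sigma)(\delta-p)_+\\
24\,|\,1&(0,0)&-(D-\sigma)(c-e_1)_+&-(D-\sigma)(c-e_1)_+\\
i4\,|\,j&(-1,1)&-c(\delta-e_i)_+&-c(\delta-e_i)_+\\
1\,|\,2\,|\,4&(0,1,-1)&e_3(\delta-e_1)_+&e_3(c-e_1)_+\\
1\,|\,2\,|\,4&(1,1,-2)&0&e_3(\delta-p)_+
\end{array}
\]

\textbf{Step 3.} We prove (2).

Add up the last column and use $D-\sigma=e_3-c$. This gives
\[
h_p=W=c\bigl(e_3-c-(e_3-\delta)_++(\delta-p)_++(c-e_1)_+-(\delta-e_1)_+-(\delta-e_2)_+\bigr).
\]
Since $e_3-(e_3-\delta)_+=\delta-(\delta-e_3)_+$ and $\delta-c=e_4-p$, this is the formula in (2).

\textbf{Step 4.} We prove (1).

If $e_4<p$, then $\delta<e_2$ and $\delta<c$. The third column therefore adds up to
\[
W=(D-\sigma)\bigl(\nu-\delta_++(\delta-e_1)_+\bigr)=(D-\sigma)M .
\]
Together with Step 1, this gives $h_p=M(D-\nu-\delta_+)$.

By Theorem A (1), we have $h=\nu(D-\nu)$, because $e_1$ and $c$ are at most $D/2$. Hence
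\[
h-p\,\delta_+=\nu(D-\nu)-\delta_+(D-\delta_+)=(\nu-\delta_+)(D-\nu-\delta_+).
\]
The last factor is positive, since $\nu\le D/2$ and $\delta_+<D/2$. So $h_p=(h-p\,\delta_+)_+$.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem-w}}\label{app}

Let $s\in\{2,3\}$, and set
\[
u=u_0+\sum_{i=1}^s\epsilon_i\xi^{a_i},\qquad u_0=\beta(\xi+\xi^{-1}),\qquad
\langle g\rangle:=\frac1p\sum_jg(\zeta^j\xi).
\]
By \eqref{Ham} and \eqref{HN},
\begin{equation}\label{Wgen}
W_e(a_1,\dots,a_s)=-e^{-2}\CT\,[\beta^{e+1-s}\epsilon_1\cdots\epsilon_s]\exp\bigl(e\langle\log(1-u)\rangle\bigr).
\end{equation}

\textbf{Step 1.} We change the variable $\beta$.

Put $\beta=t/(1+t^2)$ and $\gamma=(1+t^2)/(1-t^2)$. Then $\beta\partial_\beta=\gamma\,t\partial_t$ and $t\partial_t\gamma=\gamma^2-1$. For any power series $G$, the change of variable in the residue gives
\begin{equation}\label{Lag}
[\beta^j]G=[t^j]\,(1+t^2)^j\gamma^{-1}G .
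\end{equation}
Since $1-u_0=(1-t\xi)(1-t\xi^{-1})/(1+t^2)$, we have
\[
\exp\bigl(e\langle\log(1-u_0)\rangle\bigr)=(1+t^2)^{-e}+O(t^p).
\]
The error term does not affect \eqref{Wgen}, because $e+1-s<p$.

Let $U:=(1-u_0)^{-1}=\gamma\sum_{n\in\mathbb Z}t^{|n|}\xi^n$. From $U^{b+1}=U^b+\frac1b\beta\partial_\beta U^b$ we obtain $U^b=\gamma^b\sum_ng_b(|n|)\,t^{|n|}\xi^n$, where
\[
g_1(n)=1,\qquad g_2(n)=n+\gamma,\qquad g_3(n)=\tfrac12(n^2+3n\gamma+3\gamma^2-1).
\]

\textbf{Step 2.} We extract the coefficient of $\epsilon_1\cdots\epsilon_s$.

We have $\log(1-u)=\log(1-u_0)+\log(1-U\sum\epsilon_i\xi^{a_i})$. So, modulo $t^p$, this coefficient of the exponential is
\[
(1+t^2)^{-e}\sum_\pi\prod_{B\in\pi}\Bigl(-e\,(|B|-1)!\,\bigl\langle\xi^{a_B}U^{|B|}\bigr\rangle\Bigr),\qquad a_B:=\sum_{i\in B}a_i ,
\]
where $\pi$ runs over the partitions of $\{1,\dots,s\}$. The constant term selects a power $\xi^{\kappa_Bp}$ from each bracket, with $\sum\kappa_B=0$. Put $n_B=|a_B-\kappa_Bp|$ and $n=\sum n_B$. Then \eqref{Wgen} and \eqref{Lag} give
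\begin{equation}\label{Wfinal}
W_e=-e^{-2}\sum_{\pi,\,(\kappa_B)}[t^{e+1-s}]\,\frac{t^n}{(1-t^2)^{s-1}}\prod_{B\in\pi}\bigl(-e\,(|B|-1)!\,g_{|B|}(n_B)\bigr).
\end{equation}
In every term, $n\equiv\sum a_i\equiv e+1-s\pmod2$.

\textbf{Step 3.} We evaluate \eqref{Wfinal}.

Let $s=2$. Only terms with $n<e$ contribute, and for these
\[
[t^{e-1}]\frac{t^n}{1-t^2}=1,\qquad [t^{e-1}]\frac{t^n(n+\gamma)}{1-t^2}=e .
\]
So the one-block term contributes $1$ and each two-block term contributes $-1$. This proves (1).

Let $s=3$ and $l=(e-n)/2$. Only terms with $l>0$ contribute, and for these
\[
[t^{e-2}]\frac{t^n\gamma^b}{(1-t^2)^2}=l,\quad l^2,\quad\frac{l(2l^2+1)}3\qquad\text{for }b=0,1,2
\]
respectively. Thus a three-block term contributes $el$, and a two-block term contributes $-(n_Bl+l^2)$. The one-block term contributes
\[
\frac1e\,l\,(n^2+3nl+2l^2)=\frac1e\,l\,(n+l)(n+2l)=l(e-l).
\]
This proves (2). \qed

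\end{document}
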